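\documentclass[aps,preprint,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\gev}{\text{GeV}}
\newcommand{\kev}{\text{keV}}
\newcommand{\vev}[1]{{\langle #1 \rangle}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{A Minimum X-Ray Line from eXciting Dark Matter of Any Lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In eXciting Dark Matter (XDM), collisions $\chi\chi\rightarrow\chi^*\chi^*$ and decays $\chi^*\rightarrow\chi\gamma$ produce an X-ray line. Existing predictions either take the decay to be prompt or prescribe where the excited states go. A long lifetime is usually assumed to make the signal follow the density $\rho$, which can dim the center of a halo by orders of magnitude. We follow the orbits of the excited states analytically and show that this prescription fails. For contact scattering, in any steady halo whose distribution function is a non-increasing function of energy, we derive a lower bound on the emissivity at every point, for every lifetime and every threshold. It is one fifth of the threshold-free Maxwellian estimate, evaluated where the potential is higher by the fractional mass splitting. Its constant, $81/(80\sqrt5)$, is the best possible for this class of halos. In a spherical halo the flux in a centered aperture is monotonic in the lifetime. In an $r^{-1}$ cusp well above threshold, it stays within a factor of four of the prompt flux. We also give profile-independent bounds for glancing collisions. Applied to published Milky Way blank-sky limits at 3.56 keV, the bound gives $\sigma_0\lesssim3\times10^{-28}\,{\rm cm^2}$ for 10 GeV dark matter, for any lifetime well below the age of the Galaxy.
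\end{abstract}

\maketitle

\section{Introduction}

Gravity has taught us a great deal about where dark matter is and how fast it moves, and very little about what it is. If the dark sector has more than one state, that motion is itself a source of observable energy. Collisions in a halo can lift particles to an excited level, and the energy comes back out when they decay.

This is the idea of ``eXciting Dark Matter'' (XDM) \cite{FW07}. Finkbeiner and Weiner \cite{FW14} pointed out that a keV splitting gives an X-ray line. They estimated its flux from Perseus, Virgo and M31, and found that it could account for the feature reported at 3.56 keV \cite{Bulbul,Boyarsky}. Later observations and reanalyses have not confirmed that feature \cite{Hitomi,DFPS,XRISM}. The mechanism nonetheless remains a target for line searches, from keV to MeV energies \cite{BDH,CJV,DNS}.

Turning such a search into a statement about the cross section requires knowing where the excited states decay. Their lifetime $\tau$ is set by a coupling unrelated to the scattering, and can easily exceed an orbital period. It was argued in \cite{FW14} that the signal then passes from a $\rho^2$ profile to a $\rho$ profile, at least for glancing collisions. Cline and Frey \cite{CF} gave the most complete study of this question that we know of. They smoothed the signal over a streaming length for intermediate lifetimes, and distributed it like $\rho$ for long ones. In their Table I, slow decays raise the inferred cross section by factors of about 35 for M31, 60 for Virgo and 4000 for the Galactic center. More recently, Xing \cite{Xing} integrated the production of stable excited states along orbits in a particular Galactic model, to obtain their velocity distribution at the Sun numerically.

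In this work, we ask how faint the line can be made by any choice of lifetime, and answer without fixing a density profile. The key fact is that, at fixed orbital energy, production is slowest for particles at rest. This leads to a local lower bound on the emissivity with an optimal constant. It also shows that the $\rho$ prescription can underestimate the signal badly, and it gives a limit on XDM that does not assume prompt decay.

\section{Models}

We take the model of \cite{FW14}: a ground state $\chi$ of mass $m_\chi$, and an excited state $\chi^*$ heavier by $\delta\ll m_\chi$, which decays to $\chi\gamma$. We set $c=1$ and write $\Delta=\delta/m_\chi$. At relative speed $w$, the cross section for $\chi\chi\rightarrow\chi^*\chi^*$ is
\be
\sigma w=\sigma_0\sqrt{w^2-8\Delta}
\label{eq:xsec}
\ee
above threshold, and zero below. Our $\sigma_0$ is the $\sigma_{mr}$ of \cite{FW14}. This form arises from a constant amplitude, as for a weakly coupled mediator heavier than the momentum transfer. The scattering is then isotropic in the center-of-mass frame. We turn to glancing collisions in Sec.~\ref{sec:glancing}.

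The ground state moves in a static potential $\Phi(\bx)$, which may include baryons and need not be spherical. We assume that its phase-space number density is a non-increasing function $f(E)$ of $E=v^2/2+\Phi$. These are the standard isotropic equilibria \cite{BT}. We define
\be
n(\Phi)=\int d^3v\,f,\qquad F(E)=\int_E^\infty dE'f(E'),\qquad G(E)=\int_E^\infty dE'F(E').
\ee
We work to first order in $\sigma_0$, neglecting depletion and rescattering. For $n=0.03\,{\rm cm^{-3}}$ and $\vev{\sigma w}=10^{-19}\,{\rm cm^3\,sec^{-1}}$, the chance of scattering in 10 Gyr is only $10^{-3}$.

Let $Q(\bx,\bv)$ be the rate at which excited states are made per unit phase-space volume, and $g(\bx,\bv)$ the rate at which they decay. Along an orbit $g+\tau\dot g=Q$. The steady-state photon emissivity is therefore
\be
j_\tau(\bx)=\int d^3v\,g,\qquad
g(\bx,\bv)=\int_0^\infty\frac{dt}{\tau}\,e^{-t/\tau}\,Q\big(\bx(-t),\bv(-t)\big).
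\label{eq:transport}
\ee
This is the orbit integral of \cite{Xing} with decay included. At $\tau=0$ it gives the prompt rate $j_0=n^2\vev{\sigma w}$, with two photons per collision canceling the factor $1/2$ for identical particles. By $\tau=\infty$ we mean that $g$ is the time average of $Q$ over the orbit.

If production has lasted only a time $t_h$, the integral stops at $t_h$. The total luminosity and our pointwise lower bounds are then all multiplied by $1-e^{-t_h/\tau}$. We suppress this factor until Sec.~\ref{sec:mw}. We count only upscattered particles, since a primordial excited population would just add to the emission.

\section{X-Ray Signals of XDM at Any Lifetime}

It is easy to see why a long lifetime might not erase a bright center. Most particles in a cusp are tightly bound, and a collision between two of them usually leaves both tightly bound. Waiting longer only makes them circle more times.

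Our main result makes this precise. For every halo in the class above, every $\Delta\ge0$ and every $0\le\tau\le\infty$,
\be
\boxed{\;j_\tau(\bx)\ \ge\ C\,\sigma_0\left.\frac{n^{5/2}}{|dn/d\Phi|^{1/2}}\right|_{\Phi(\bx)+\Delta},
\qquad C=\frac{81}{80\sqrt5}\simeq0.453,\;}
\label{eq:main}
\ee
and no larger constant has this property. The right side is understood to be zero where $n$ vanishes.

In a spherical halo, let $v_c$ be the circular speed and $\gamma=-d\ln n/d\ln r$ the local slope. Then $|dn/d\Phi|=n\gamma/v_c^2$, and the bound reads
\be
j_\tau(r)\ \ge\ C\,\sigma_0\,n^2(r')\,\frac{v_c(r')}{\sqrt{\gamma(r')}},
\qquad \Phi(r')=\Phi(r)+\frac{\delta}{m_\chi}.
\label{eq:spherical}
\ee
For comparison, a Maxwellian with one-dimensional dispersion $v_c/\sqrt\gamma$ gives a prompt, threshold-free rate of $(4/\sqrt\pi)\sigma_0n^2v_c/\sqrt\gamma$. At the NFW scale radius, this is the dispersion used in \cite{FW14}. The bound is $C\sqrt\pi/4=0.2006$ times that estimate. It requires only the density profile and the rotation curve.

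We now derive eq.~(\ref{eq:main}) and show that it is optimal.

\subsection{Production along an Orbit}
\label{sec:production}

Consider incoming velocities $\bv_1,\bv_2$ with mean $\mathbf V$. An outgoing velocity $\bv$ is uniformly distributed on the sphere $|\bv-\mathbf V|=w'/2$, where $w'^2=w^2-8\Delta$. With $\bp=\bv_1-\bv$ and $\bq=\bv_2-\bv$,
\be
\bp\cdot\bq+2\Delta=|\bv-\mathbf V|^2-w'^2/4 .
\ee
A delta function of this quantity integrates over $\bv$ to $\pi w'$. The source that reproduces eq.~(\ref{eq:xsec}) is thus
\be
Q(E,v)=\frac{\sigma_0}{\pi}\int d^3p\,d^3q\;\delta_D(\bp\cdot\bq+2\Delta)\,
f\!\left(E+\bv\cdot\bp+\frac{p^2}{2}\right)f\!\left(E+\bv\cdot\bq+\frac{q^2}{2}\right).
\label{eq:Q}
\ee
This is Carleman's form of the Boltzmann gain term \cite{Carleman}, with a threshold added. It depends on position only through the energy $E$ and speed $v$ of the excited state.

We claim that {\em at fixed $E$, $Q$ is a non-decreasing function of $v$}.

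Take $\Delta>0$ first. A non-increasing $f$ is a positive superposition of step functions, and $Q$ is bilinear in $f$. It is therefore enough to replace the two factors of $f$ by
\be
\Theta(\alpha-p^2-2\bv\cdot\bp)\,\Theta(\beta-q^2-2\bv\cdot\bq),
\ee
with constants $\alpha$ and $\beta$. We take both nonzero, as the remaining cases follow by continuity.

Fix the directions of $\bp$ and $\bq$. The delta function requires $k=-\hat\bp\cdot\hat\bq>0$. Let $I$ and $J$ be the ranges of $\ln p$ and $\ln q$ allowed by the two steps. Integrating over $p$ and $q$ gives
\be
\frac{4\Delta^2}{k^3}\,\Lambda,\qquad
\Lambda=\text{length of }\ I\cap\big(\ln(2\Delta/k)-J\big).
\ee
With $z_p=\hat\bv\cdot\hat\bp/\sqrt{|\alpha|}$, solving the quadratic inequality for $p$ shows that $I$ is given by
\be
\begin{aligned}
\ln p&<\tfrac12\ln\alpha-\arcsinh(z_pv), &&\alpha>0,\\
\big|\ln p-\tfrac12\ln|\alpha|\big|&<\arccosh(-z_pv), &&\alpha<0 .
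\end{aligned}
\ee
The second set is empty unless $-z_pv>1$. The same formulas give $J$ in terms of $\beta$ and $z_q=\hat\bv\cdot\hat\bq/\sqrt{|\beta|}$. As $v$ grows, the end of a half-line moves at a rate $|z|/\sqrt{z^2v^2+1}<1/v$. Both ends of a finite interval move outward, at a rate $|z|/\sqrt{z^2v^2-1}>1/v$. There are three cases.

If $\alpha$ and $\beta$ are both negative, both intervals expand, so $\Lambda$ cannot decrease.

If they have opposite signs, we have one interval and one half-line. The ends of the interval move faster than the end of the half-line. Measured from that end the interval still expands, so again $\Lambda$ cannot decrease.

If both are positive, then with $x_+=\max(x,0)$,
\be
\Lambda=(b-\omega)_+,\qquad b=\ln\frac{k\sqrt{\alpha\beta}}{2\Delta},\qquad
\omega=\arcsinh(z_pv)+\arcsinh(z_qv).
\ee
Reversing both directions preserves $k$ and changes the sign of $\omega$. The two configurations together give $(b-\omega)_++(b+\omega)_+$. This is even and convex in $\omega$, and so is non-decreasing in $|\omega|$. Now $\arcsinh(zv)$ and its $v$ derivative are both odd, increasing functions of $z$. Hence $\omega$ and $d\omega/dv$ both have the sign of $z_p+z_q$, and $|\omega|$ is non-decreasing in $v$. This proves the claim for $\Delta>0$.

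At $\Delta=0$, eq.~(\ref{eq:Q}) is the hard-sphere gain term, which for isotropic distributions has the standard form (see, e.g., \cite{LRW})
\be
Q=8\pi\sigma_0\int dE_1\,dE_2\,f(E_1)f(E_2)\,\frac{\min(v,v',v_1,v_2)}{v}.
\label{eq:min}
\ee
Here $v'^2=v_1^2+v_2^2-v^2$, and the integral covers the energies for which all four speeds are real. Raising $v$ at fixed energies adds the same amount to all four squared speeds. This enlarges the domain and cannot lower the last factor, so the claim holds here as well.

\subsection{Bounding the Rate}
\label{sec:bound}

Energy is conserved along an orbit, and eq.~(\ref{eq:transport}) is an average of $Q$ along it. We therefore have $g\ge Q(E,0)$, whatever the orbit and the lifetime. At $v=0$ the angular integrals in eq.~(\ref{eq:Q}) are elementary. With $\epsilon_1=p^2/2$ and $\epsilon_2=q^2/2$,
\be
Q(E,0)=8\pi\sigma_0\int_{\epsilon_1\epsilon_2>\Delta^2}d\epsilon_1d\epsilon_2\,f(E+\epsilon_1)f(E+\epsilon_2)
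\ \ge\ 8\pi\sigma_0F(E+\Delta)^2 ,
\ee
where the last step keeps only $\epsilon_1,\epsilon_2>\Delta$. Thus
\be
j_\tau(\bx)\ \ge\ j_{\min}(\bx)\equiv8\pi\sigma_0\int d^3v\,F\!\left(\Phi(\bx)+\Delta+\frac{v^2}{2}\right)^2 .
\label{eq:floor}
\ee

It remains to eliminate the unknown distribution function. The function $P(v)=2\pi F(\Phi+\Delta+v^2/2)$ is the distribution of one velocity component at potential $\Phi+\Delta$. Define
\be
A=\int_0^\infty v^2P^2\,dv,\qquad N=\int_0^\infty P\,dv,\qquad B=-\int_0^\infty\frac{P'}{v}\,dv .
\ee
Then $j_{\min}=8\sigma_0A$, while at $\Phi+\Delta$ we have $n=2N$ and $|dn/d\Phi|=2B$. Equation~(\ref{eq:main}) follows if
\be
2AB^{1/2}N^{-5/2}\ge C .
\label{eq:carlson}
\ee
This is an inequality of Carlson's type \cite{Carlson}, and we prove it by comparison with the function that saturates it,
\be
P_*(v)=\begin{cases}45-35v^2,&v\le1,\\[2pt] 9v^{-2}+v^{-4},&v\ge1.\end{cases}
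\ee
The corresponding $f\propto-P_*'/v$ is non-increasing. Direct integration gives $A_*=1536/5$, $N_*=128/3$ and $B_*=384/5$, for which eq.~(\ref{eq:carlson}) is an equality.

Since $f$ is a positive superposition of steps, $P$ is a positive superposition of the functions $P_a=(a^2-v^2)_+$. Each of these has $B_a=2a$, and
\be
\int_0^\infty(v^2P_*-9)P_a\,dv+B_a=2a\,(1-a^2)_+^3\ \ge\ 0 .
\ee
To check this, note that the integral is $6a^5-2a^7-6a^3$ for $a\le1$. For $a\ge1$, the range $v<1$ contributes $-a^2-1$ and the range $v>1$ contributes $(a-1)^2$. By linearity, every allowed $P$ obeys
\be
\int_0^\infty v^2P_*P\,dv\ \ge\ 9N-B .
\ee
The left side of eq.~(\ref{eq:carlson}) is unchanged by a rescaling of $v$, so we may choose units in which $B=9N/5$. The Cauchy--Schwarz inequality then gives
\be
A\ \ge\ \frac{(9N-B)^2}{A_*}=\frac{27}{160}N^2 .
\ee
Hence $2AB^{1/2}N^{-5/2}\ge(27/80)(3/\sqrt5)=C$. This completes the derivation of eq.~(\ref{eq:main}).

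\subsection{Optimality of the Constant}

Replacing $Q(E,v)$ by $Q(E,0)$ may look wasteful, but there are halos in which it costs nothing. Take $\Delta=0$, $\tau=\infty$ and an external potential $\Phi=v_c^2\ln(r/r_0)$. Hold fixed a non-increasing $f\le f_m$ that vanishes above some energy $E_m$, and consider the emissivity at $r_0$ as $v_c\rightarrow0$.

With $\epsilon=v^2/2$, the equations of motion give
\be
\frac{d}{dt}\big(\epsilon^l\,\bx\cdot\bv\big)=(2\epsilon-v_c^2)\epsilon^l-l\,v_c^2v_r^2\,\epsilon^{l-1}.
\ee
We average over time and use $v_r^2\le2\epsilon$. This gives $\overline{\epsilon^{l+1}}\le(l+\frac12)v_c^2\,\overline{\epsilon^l}$ on every non-radial orbit, for $l=0,1,2,\dots$. Each moment of $\epsilon$ therefore tends to zero, uniformly over orbits.

From eq.~(\ref{eq:min}),
\be
F(E)^2\ \le\ \frac{Q}{8\pi\sigma_0}\ \le\ F(E-\epsilon)^2\ \le\ \big[F(E)+f_m\epsilon\big]^2 ,
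\ee
so $\overline Q\rightarrow8\pi\sigma_0F(E)^2$. For $E>E_m$ we also have $F(E-\epsilon)^2\le f_m^2\epsilon^4/(E-E_m)^2$, whose time average is integrable over $d^3v$ at large $E$. Dominated convergence then gives $j_\infty(r_0)\rightarrow j_{\min}(r_0)$.

Finally, let $f$ be the distribution belonging to $P_*$, continued as a constant to $E<0$ and cut off at $E_m$. As $E_m\rightarrow\infty$, the integrals $A$, $N$ and $B$ approach their starred values. The two sides of eq.~(\ref{eq:main}) can thus be brought arbitrarily close.

\subsection{Fluxes in an Aperture}
\label{sec:aperture}

For a distant spherical halo, a telescope measures $L_\tau=\int d^3x\,W(r)j_\tau(r)$, where $W$ is the fraction of each shell in the field of view. For a centered disc of radius $R$, $W=1$ inside $R$ and $W=1-\sqrt{1-R^2/r^2}$ outside. We now show that for any non-increasing $W\ge0$,
\be
L_0\ \ge\ L_{\tau_1}\ \ge\ L_{\tau_2}\ \ge\ L_\infty\qquad(\tau_1<\tau_2).
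\label{eq:monotone}
\ee

By Liouville's theorem, the phase-space measure is a measure on orbits times $dt$, so we can work one orbit at a time. Measure $t$ from pericenter, and let $t_a$ be the time of apocenter, with $t_a=\infty$ for an unbound orbit. The source is even in $t$. By Sec.~\ref{sec:production}, it is non-increasing on $(0,t_a)$.

Only the even part $g_e$ of $g$ contributes to $L_\tau$. Separating $g+\tau\dot g=Q$ into even and odd parts gives $g_e-\tau^2\ddot g_e=Q$. The rate of decays inside $r(t)$ is proportional to $H_\tau(t)=\int_0^tg_e\,dt'$, which obeys
\be
H_\tau-\tau^2\ddot H_\tau=H_0 .
\label{eq:H}
\ee
Its values at $0$ and $t_a$ do not depend on $\tau$, since every excited state decays somewhere. The difference $X=H_{\tau_1}-H_{\tau_2}$ therefore vanishes at both ends, and
\be
X-\tau_2^2\ddot X=-(\tau_2^2-\tau_1^2)\ddot H_{\tau_1}.
\ee
If $H_{\tau_1}$ is concave, the right side is non-negative and the maximum principle gives $X\ge0$.

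Now $H_0$ is concave, because $Q$ is non-increasing. Taking $\tau_1=0$ gives $H_\tau\le H_0$, and eq.~(\ref{eq:H}) then shows that every $H_\tau$ is concave. Hence $X\ge0$ for all $\tau_1<\tau_2$. This proves eq.~(\ref{eq:monotone}) when $W$ is a step function, and the general case follows by superposition.

\subsection{Glancing Collisions}
\label{sec:glancing}

The argument for a $\rho$ profile in \cite{FW14} was made for glancing collisions, so these deserve a separate look. Far above threshold, such a collision changes the internal state and leaves the velocity unchanged. The source becomes
\be
Q=f(E)\,\nu,\qquad \nu=4\pi\int_\Phi^\infty dE_2\,v_2\,f(E_2)\,\vev{\sigma w}_\Omega ,
\ee
where $\vev{\cdots}_\Omega$ averages over the direction of the partner. We consider a geometric cross section, $\sigma=\sigma_0$, and the high-velocity Born form for a light mediator, $\sigma=\kappa/w^2$. The averages we need are
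\be
\vev{w}_\Omega=v_>+\frac{v_<^2}{3v_>},\qquad \vev{1/w}_\Omega=\frac1{v_>},
\label{eq:angles}
\ee
where $v_>$ and $v_<$ are the larger and smaller of $v$ and $v_2$. Raising $v$ at fixed $E$ and $E_2$ raises $v_<$, $v_>$ and $v_</v_>$, and enlarges the range of $E_2$. In both cases $Q$ is again non-decreasing in $v$. Consequently $g\ge Q(E,0)$, and eq.~(\ref{eq:monotone}) still holds.

For constant $\sigma$ we have $\nu(v=0)=8\pi\sigma_0G(E)$, so $j_\tau\ge8\pi\sigma_0\int d^3v\,fG$. To find the prompt rate, we label each pair by its slower member and use eq.~(\ref{eq:angles}):
\be
j_0=8\pi\sigma_0\int d^3v\,f\left(\tfrac43v^2F+2G\right)=16\pi\sigma_0\int d^3v\,\big(F^2+fG\big).
\label{eq:prompt}
\ee
The second form follows by integrating by parts. Since $f$ is non-increasing, $F^2=2\int_E^\infty fF\,dE'\le2fG$, and so $j_0\le48\pi\sigma_0\int d^3v\,fG$.

For $\sigma=\kappa/w^2$ we have $\nu(v=0)=4\pi\kappa F(E)$, while the same labeling gives $j_0=8\pi\kappa\int d^3v\,fF$. Altogether,
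\be
j_\tau\ge\tfrac16\,j_0\quad(\sigma\ \text{constant}),\qquad\qquad
j_\tau\ge\tfrac12\,j_0\quad(\sigma\propto w^{-2}).
\label{eq:glancing}
\ee
These hold at every point of every halo in our class, and here the comparison is with the exact prompt rate.

\section{Signals from Galaxies and Clusters}

We now return to contact scattering, and ask what these results imply for the usual targets.

\subsection{Cuspy Profiles}

Consider a self-gravitating cusp $\rho\propto r^{-\gamma}$, with $\Phi\propto r^{2-\gamma}$. Its distribution function is $f\propto E^{-s}$, with $s=\frac32+\gamma/(2-\gamma)$, as used for velocity-dependent annihilation in \cite{BKRS,BKLR}. We first neglect the threshold, and take $2/3<\gamma<8/5$ so that the rate and the enclosed luminosity converge.

Equation~(\ref{eq:prompt}) does not depend on the scattering angle, and here $fG/F^2=(s-1)/(s-2)$. Comparing it with eq.~(\ref{eq:floor}), we find
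\be
j_\tau\ \ge\ j_{\min}=\frac{3\gamma-2}{8\gamma}\,j_0,\qquad j_0\propto r^{1-5\gamma/2}.
\ee
Together with eq.~(\ref{eq:monotone}), this confines the luminosity inside radius $R$ between two fixed multiples of $R^{4-5\gamma/2}$, for all $\tau$. A signal following $\rho$ would scale as $R^{3-\gamma}$, so no lifetime produces one.

For the NFW slope $\gamma=1$ we have $j_{\min}=j_0/8$, and the aperture flux obeys a stronger bound. In eq.~(\ref{eq:min}), keep the collisions in which at least one incoming energy exceeds $E$. With $f\propto E^{-5/2}$,
\be
\frac{Q}{8\pi\sigma_0}\ \ge\ F(E)^2+2F(E)\int_\Phi^EdE_1\,f(E_1)\sqrt{\frac{E_1-\Phi}{E-\Phi}}
=F(E)^2\left(\frac{2E}{\Phi}-1\right).
\ee
In a linear potential the virial theorem gives $\overline\Phi=2E/3$ on every orbit. By convexity $\overline{E/\Phi}\ge3/2$, so $j_\infty\ge2j_{\min}=j_0/4$. Equation~(\ref{eq:monotone}) then gives
\be
\tfrac14L_0\ \le\ L_\tau\ \le\ L_0
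\label{eq:quarter}
\ee
for every centered aperture and every lifetime.

A $\rho$ profile does occur in XDM, but for {\em prompt} decays, deep in the cusp where the threshold matters. Take $\Delta>0$ and a halo of finite depth whose density diverges at the center. Any pair above threshold contains a particle faster than $\sqrt{2\Delta}$. The density of particles faster than any fixed speed stays bounded as $r\rightarrow0$, since $f\le f(\Phi(0)+v^2/2)$. Almost all particles there are thus nearly at rest. Labeling pairs by their slower member, dominated convergence gives
\be
\lim_{r\rightarrow0}\frac{j_0}{n}=2\sigma_0\int_{v^2>8\Delta}d^3v\,\sqrt{v^2-8\Delta}\;f\!\left(\Phi(0)+\frac{v^2}{2}\right).
\ee
The cold cusp acts as a fixed target for fast particles falling through it. A local Maxwellian, as used in \cite{CJV}, does not describe this fast tail.

\subsection{NFW Halos and Perseus}

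The total luminosity $L_{\rm tot}$ does not depend on $\tau$, and bounds the signal in any aperture from above. Let the dark matter density be $\rho_s\tilde\rho$, with $\tilde\rho=x^{-1}(1+x)^{-2}$ and $x=r/r_s$. We take the total mass to have the same shape, so that $v_c^2=V_s^2\mu(x)/x$, with $\mu=\ln(1+x)-x/(1+x)$.

We use $\vev{\sigma w}\le\sigma_0\sqrt6\,\sigma_r$, where $\sigma_r$ is the radial dispersion. We have $\int x^2\tilde\rho^2dx=1/3$. The Jeans equation and an integration by parts give
\be
\int_0^\infty x^2\tilde\rho^2\,\frac{\sigma_r^2}{V_s^2}\,dx=\int_0^\infty\frac{\mu^2\,dx}{x^3(1+x)^2}\le\frac{9}{352}.
\ee
The last step uses $\mu\le\frac12x^2(1+x)^{-4/3}$, which follows on comparing derivatives. The Cauchy--Schwarz inequality then yields
\be
L_{\rm tot}\ \le\ \frac{3}{\sqrt{176}}\;4\pi r_s^3\left(\frac{\rho_s}{m_\chi}\right)^2\sigma_0V_s .
\label{eq:ceiling}
\ee

This lets us test the $\rho$ prescription on a full halo. It spreads the luminosity over the virial mass, giving an emissivity of at most $L_{\rm tot}\rho/M_{\rm vir}$. For negligible threshold, eqs.~(\ref{eq:spherical}) and (\ref{eq:ceiling}) imply
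\be
\frac{j_\tau}{L_{\rm tot}\rho/M_{\rm vir}}\ \ge\ 2.0\,\mu(c_{\rm vir})\,\tilde\rho(x)\sqrt{\frac{\mu(x)}{x\gamma(x)}},
\qquad\gamma(x)=\frac{1+3x}{1+x}.
\ee
For the concentration $c_{\rm vir}=12$ adopted for M31 in \cite{CF}, the prescription is too faint by at least a factor of 5 at $0.1\,r_s$, and 22 at $0.01\,r_s$.

For Perseus we follow \cite{XRISM} and take $M_{200}=10^{14.82}M_\odot$, concentration 4.4, distance 77.7 Mpc and a dark matter fraction of 0.85. These give $r_s=0.406$ Mpc, $\rho_s=0.029\,\gev\,{\rm cm^{-3}}$ and $V_s=2830$ km/sec. For any lifetime and field of view, the flux then obeys
\be
{\cal F}_{\rm Perseus}\ \le\ 1.9\times10^{-6}\,{\rm cm^{-2}\,sec^{-1}}\times S,\qquad
S\equiv\left(\frac{\sigma_0}{10^{-28}\,{\rm cm^2}}\right)\left(\frac{10\,\gev}{m_\chi}\right)^2 .
\label{eq:perseus}
\ee

\subsection{The Milky Way}
\label{sec:mw}

Dessert, Rodd and Safdi \cite{DRS} searched XMM-Newton blank-sky fields at angles $5^\circ<\psi<45^\circ$ from the Galactic center. Near 3.56 keV, their fiducial 95\% limit on sterile neutrino decay is $\sin^22\theta\lesssim2\times10^{-12}$ \cite{DRS2}. This corresponds to an emissivity per unit mass
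\be
\Gamma/m_s\lesssim7.0\times10^{-25}\,\gev^{-1}{\rm sec^{-1}}.
\label{eq:drs}
\ee
Their background model has been disputed \cite{BMRS}. With additional background lines they obtain a limit five times weaker \cite{DRS2}, and we show both cases.

We recast this result conservatively, without a new fit to the data. We exclude a model only if $\int j_\tau\,ds\big/\!\int\rho\,ds$ exceeds eq.~(\ref{eq:drs}) on {\em every} line of sight in the region. We use their NFW halo, with $r_s=20$ kpc, $r_\odot=8.13$ kpc and $\rho_\odot=0.4\,\gev\,{\rm cm^{-3}}$. We model the total potential by a flat rotation curve with $v_c=220$ km/sec.\footnote{This model is in our class. With $u=x/(1+x)$, one finds $-v_c^6\,d^3\rho/d\Phi^3=\rho\,(1+2u+24u^3)>0$, so Eddington's formula \cite{BT} gives $df/dE<0$.} The shifted radius in eq.~(\ref{eq:spherical}) is then $r'=\lambda r$, with $\lambda=\exp(\Delta/v_c^2)$.

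Both $\rho(\lambda r)/\rho(r)$ and $1/\gamma(\lambda r)$ increase inward. Throughout the solar circle we therefore have
\be
j_\tau\ge K\rho^2,\qquad
K=\frac{C\sigma_0}{m_\chi^2}\left[\frac{\rho(\lambda r_\odot)}{\rho_\odot}\right]^2\frac{v_c}{\sqrt{\gamma(\lambda r_\odot)}} .
\ee
We discard all emission outside it. Let $D$ be the full column density, and $D_{\rm in}$ the part on the chord of length $\ell=2r_\odot\cos\psi$ inside the solar circle. Then
\be
\frac{\int j_\tau\,ds}{D}\ \ge\ K\,\frac{D_{\rm in}^2}{\ell D}.
\ee
As $\psi$ grows, the chord shortens, its mean density falls, and the column outside it rises. The right side is thus smallest at $45^\circ$. There $\ell=11.5$ kpc, $D=3.17\times10^{22}\,\gev\,{\rm cm^{-2}}$ and $D_{\rm in}=1.99\times10^{22}\,\gev\,{\rm cm^{-2}}$. Our limit is
\be
K\times0.35\,\gev\,{\rm cm^{-3}}\ \lesssim\ \Gamma/m_s .
\label{eq:limit}
\ee

\begin{table}[t]
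\begin{ruledtabular}
\begin{tabular}{cccccc}
$m_\chi$ (GeV)&$\lambda$&$[\rho(\lambda r_\odot)/\rho_\odot]^2$&$\gamma(\lambda r_\odot)$&$S_{\max}$, fiducial&$S_{\max}$, extra lines\\
\hline
10&1.94&0.102&1.88&2.7&14\\
20&1.39&0.336&1.72&0.79&4.0\\
50&1.14&0.654&1.63&0.40&2.0\\
$\gg50$&1&1&1.58&0.26&1.3
\end{tabular}
\end{ruledtabular}
\caption{Upper limits from eq.~(\ref{eq:limit}) on $S=(\sigma_0/10^{-28}\,{\rm cm^2})(10\,\gev/m_\chi)^2$, for $\delta=3.56\,\kev$. They hold for any lifetime well below the age of the halo.}
\label{tab:limits}
\end{table}

The results are in Table~\ref{tab:limits}. For lifetimes approaching or exceeding the age of the halo, the entries should be divided by $1-e^{-t_h/\tau}$.

The Perseus fluxes reported in \cite{Bulbul} have central values between $1.0$ and $5.2\times10^{-5}\,{\rm cm^{-2}\,sec^{-1}}$. By eq.~(\ref{eq:perseus}), they require $S\gtrsim5$. With these halo models, the fiducial limit excludes this for all $m_\chi\ge10\,\gev$, and the weaker limit does so for $m_\chi\ge20\,\gev$. Very long lifetimes do not help if the Galactic halo is at least as old as that of Perseus, since the factor $1-e^{-t_h/\tau}$ then suppresses Perseus at least as much.

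This comparison does depend on the profile of Perseus. The steep $\gamma=1.3$ cusp considered in \cite{FW14} needs only $S\simeq1$, which our bound does not exclude at $10\,\gev$. The limit also weakens quickly at lower masses, where the threshold shuts off scattering in the Galaxy.

\section{Discussion}

The lifetime of the excited state has been a major unknown in predictions for the XDM line, changing inferred cross sections by up to three orders of magnitude or more. We have shown that much of this freedom is not there. Excited states keep the orbital energy they were born with, and this alone guarantees the emissivity in eq.~(\ref{eq:main}). In a spherical halo, a longer lifetime can only lower the flux in a centered aperture. In an $r^{-1}$ cusp well above threshold, it lowers it by at most a factor of four.

The main assumptions are a static, isotropic halo and, for eq.~(\ref{eq:main}), a contact interaction. Since $Q$ increases with $f$, an anisotropic halo still obeys the bound computed from any non-increasing $f(E)$ that lies below its distribution function. For light mediators we have treated only the glancing limit far above threshold. The constant $C$ is optimal over a class that includes external potentials, and a particular halo can obey a stronger bound, as eq.~(\ref{eq:quarter}) shows.

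Nothing in the derivation singles out 3.56 keV. Given a density profile and a rotation curve, eq.~(\ref{eq:spherical}) converts a null line search at any energy into a limit on the upscattering cross section, with no need to assume that the decay is prompt.

\end{document}
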